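\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hE}{\widehat{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wt}{Wt}

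\begin{document}

\title[Twisted equivariant K-theory of inertia spaces]
{Twisted equivariant K-theory of inertia spaces of arbitrary compact Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a compact Lie group with a twisting of its conjugation action. We show that the rational Segal spectral sequence for the twisted equivariant K-theory of the inertia space $\Lambda X$ collapses for every finite $G$-CW complex $X$ if and only if the twisting is anisotropic, and we compute the resulting groups. This proves a conjecture of Adem, Cantarero and G\'omez without any of its hypotheses on the group or the action. Under their hypotheses we also obtain the integral groups: they are the ordinary K-groups of an explicit space built from the fixed points of a maximal torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group and $X$ a finite $G$-CW complex. The inertia space
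\[
\Lambda X=\{(x,g)\in X\times G \mid gx=x\}
\]
has an equivariant projection $\pi\colon \Lambda X\to G$, where $G$ acts on itself by conjugation. Thus every twisting $P$ of $G$ gives a twisting $Q=\pi^*P$ of $\Lambda X$. When $X$ is a point, ${}^QK_G^*(\Lambda X)$ is the group that Freed, Hopkins and Teleman identified in terms of loop group representations \cite{FHT1,FHT3}.

Adem, Cantarero and G\'omez \cite{ACG} studied the case where $G$ is simple and simply connected, $P=P_n$ has class $n\neq 0$ in $H^3_G(G;\Z)\cong\Z$, and $X$ has a fixed point and satisfies the following condition.
\begin{itemize}
\item[(M)] Every isotropy group of $X$ is connected, has maximal rank and has torsion-free fundamental group.
\end{itemize}
In \cite[Theorem B]{ACG} they computed the $E_2$-term of the Segal spectral sequence converging to ${}^QK_G^*(\Lambda X)\otimes\Q$. They conjectured that it always collapses, and verified this for several families of actions. The untwisted analogue under (M) is due to Adem and G\'omez \cite{AG}, and rational collapse for actions with finite isotropy is treated by Adem and Ruan \cite{AR}. For general actions the untwisted spectral sequence does not collapse rationally, as a circle acting on $\Sph^4$ already shows.

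This raises the question of which of the hypotheses are responsible for the collapse. It turns out that only the condition $n\ne0$ matters. Call a subset $D=gS$ of $G$ a \emph{toral coset} if $S$ is a torus, possibly trivial, that commutes with $g$. A twisting of $G$ has a monodromy $\kappa_D\colon\pi_1(D)\to\Hom(S,\Sph^1)$ along each toral coset. We call the twisting \emph{anisotropic} if $\kappa_D\neq0$ whenever $S$ is a circle.

\begin{thma}
Let $G$ be any compact Lie group and $P$ a twisting of $G$. The following are equivalent.
\begin{enumerate}
\item $P$ is anisotropic.
\item For every finite $G$-CW complex $X$, the Segal spectral sequence for ${}^QK_G^*(\Lambda X)\otimes\Q$ collapses at the $E_2$-term.
\end{enumerate}
When these hold, ${}^QK_G^*(\Lambda X)\otimes\CC$ is isomorphic, as a $\Z/2$-graded vector space, to
\begin{equation}\label{formula}
\bigoplus_{(h,D)}\Big[H_c^{*-\dim D}(X_{h,D}/N_{h,D}^0;\CC)\otimes H^{\dim D}(D;\cL_h)\Big]^{\pi_0(N_{h,D})}.
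\end{equation}
\end{thma}

The sum is over the conjugacy classes of pairs consisting of an element $h\in G$ and a toral coset $D=gS$ in the centralizer $Z_G(h)$. The group $N_{h,D}$ is the stabilizer of the pair under conjugation, a superscript $0$ denotes an identity component, and
\[
X_{h,D}=\{x\in X\mid h\in G_x,\ D\subset G_x,\ Z_{G_x}(h,D)^0=S\}.
\]
Finally, $\cL_h$ is a flat line bundle defined in Section \ref{sec:ss}. The second factor in \eqref{formula} is a line if $\cL_h$ has trivial holonomy and is zero otherwise. Only finitely many summands are nonzero, and in each of them $h$ has finite order.

The twistings $P_n$ with $n\ne0$ are anisotropic, so Theorem A proves the conjecture of \cite{ACG}. Every compact Lie group has anisotropic twistings, for instance the restrictions of the $P_n$ along an embedding in $SU(m)$.

Under condition (M) we can also dispense with rational coefficients. Suppose that $G$ is connected of rank $r$, with maximal torus $T$, Weyl group $W$ and weight lattice $\Pi=\Hom(T,\Sph^1)$. Put $\kappa=\kappa_T\colon\pi_1(T)\to\Pi$. If $\kappa$ is injective, it extends to an isomorphism $\ft\to\Pi\otimes\R$, and
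\[
F=\exp(\kappa^{-1}\Pi)
\]
is a finite $W$-invariant subgroup of $T$. Let $J\subset R(T)=\Z[\Pi]$ be the ideal generated by the elements $\chi-1$ with $\chi$ in the image of $\kappa$.

\begin{thmb}
Let $G$ be a compact connected Lie group with torsion-free fundamental group, and $P$ a twisting of $G$ for which $\kappa$ is injective. Suppose that the finite $G$-CW complex $X$ satisfies \textup{(M)}. Then
\[
{}^QK_G^*(\Lambda X)\cong K_c^*\big((X^T\times F\times\ft)/W\big).
\]
From $E_2$ onwards, the integral Segal spectral sequence of the left side is isomorphic to the Atiyah--Hirzebruch spectral sequence of the right side. For $q$ even,
\[
E_2^{p+r,q}\cong H_c^p\big((X^T\times F)_{\mathrm{free}}/W;\Z^{sgn}\big).
\]
Moreover, there is an isomorphism of $\Z/2$-graded $R(G)\otimes\Q$-modules
\[
{}^QK_G^*(\Lambda X)\otimes\Q\cong\big[H^{*-r}(X^T;\Q)\otimes (R(T)/J)^{sgn}\big]^W .
\]
\end{thmb}

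Here $K_c^*$ is untwisted, nonequivariant K-theory with compact supports. The subscript ``free'' denotes the open set on which $W$ acts freely, and $sgn$ indicates a twist by the sign character of $W$. The last module is the $E_2$-term found in \cite{ACG}, so in the setting of the conjecture there are no rational extension problems either. The integral groups can contain torsion, even in the examples of \cite{ACG}.

We rely on several earlier ideas. Localization at conjugacy classes, the line bundles $\cL_h$ and the covering space of weights come from \cite{FHT}. The Koszul calculation in Lemma \ref{koszul} is a local form of those in \cite{FHT} and \cite[Theorem 4.2]{ACG}. The filtration by the rank of the isotropy groups goes back to Atiyah \cite{At} for tori; see \cite{Fr} for nonabelian groups. The main new point is that in an inertia space with an anisotropic twisting, all classes on a stratum of this filtration can be supported on a subset which is open in the whole space. When $X$ is a point, Theorem B is the calculation of \cite[\S4]{FHT1}, and our isomorphism is modelled on Meinrenken's generators carried by conjugacy classes \cite{Me}.

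In \S2 we set up the spectral sequence and define anisotropic twistings. In \S3 we collect facts on Cartan cosets and completed representation modules. Theorem A is proved in \S4 and Theorem B in \S5, which does not depend on \S3 or \S4. In \S6 we carry out some calculations, including the rational answer for every action of $SU(2)$.

\section{Twistings and the Segal spectral sequence}\label{sec:ss}

In this section we fix notation and list the standard properties of the spectral sequence that will be needed.

Let $Y$ be a compact, metrizable $G$-space of finite dimension. A \emph{twisting} of $Y$ is a $G$-stable equivariant principal $PU(\mathcal H)$-bundle $P\to Y$, as in \cite{AS} and \cite[\S2]{ACG}. It determines a central extension $\tau_y$ by $\Sph^1$ of each isotropy group $G_y$, and hence of each closed subgroup of $G_y$. For a central extension $\tau\colon\widetilde H\to H$, we write $R^\tau(H)$ for the Grothendieck group of the representations of $\widetilde H$ on which $\Sph^1$ acts with weight one.

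Let $H\subset G$ be a closed subgroup and $V\subset Y$ a locally closed $H$-invariant subspace. We write ${}^PK^*_{H,c}(V)$ for twisted K-theory with compact supports. The construction of \cite[\S5]{Se2}, applied to the finite closed covers of $Y/H$, gives a spectral sequence $E(H,V)$ of $R(H)$-modules converging to these groups. Its $E_2$-term vanishes for $q$ odd, and for $q$ even it is
\[
E_2^{p}(H,V):=E_2^{p,q}(H,V)=H_c^p(V/H;\cR_H).
\]
The sheaf $\cR_H$ has stalk ${}^PK_H^0(Hy)=R^{\tau_y}(H_y)$ at the orbit of $y$. If $Y$ has an equivariant good cover, then by Leray's theorem $E(G,Y)$ agrees from $E_2$ onwards with the spectral sequence of that cover, which is the one used in \cite{ACG}. For the trivial group and the trivial twisting one obtains the Atiyah--Hirzebruch spectral sequence, which collapses rationally. The construction is natural in the following ways.
\begin{itemize}
\item[(S1)] Restriction to closed subgroups, restriction to closed invariant subspaces and conjugation induce maps of spectral sequences. In particular there is an isomorphism $E(G,G\times_HV)\cong E(H,V)$.
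\item[(S2)] If $V'\subset V$ is open and invariant, extension by zero gives a map $E(H,V')\to E(H,V)$. On $E_2$-terms it belongs to the long exact sequence in sheaf cohomology for $V'$, $V$ and $V\setminus V'$.
\item[(S3)] Let $\ell\in{}^PK_H^0(\overline V)$. Pulling back from $V/H$ and multiplying by $\ell$ gives a map from the Atiyah--Hirzebruch spectral sequence for $K_c^*(V/H)$ to $E(H,V)$. On $E_2$-terms it is induced by the sheaf map $\Z\to\cR_H$ sending $1$ to $\ell$.
\end{itemize}
A spectral sequence \emph{collapses} if $d_j=0$ for all $j\ge2$, that is, if every class in $E_2$ is a permanent cycle. Our reference for sheaf cohomology is \cite{Br}.

From now on $P$ is a twisting of $G$ with the conjugation action, unless stated otherwise. Let $D=gS$ be a toral coset; note that $S=D^{-1}D$ is determined by $D$. The group $Z_G(D)$ acts trivially on $D$, so its extensions $\tau_d$, for $d\in D$, form a locally trivial family. The automorphism group of each of these extensions is the discrete group $\Hom(Z_G(D),\Sph^1)$. The family therefore has a monodromy
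\[
\pi_1(D)\to\Hom(Z_G(D),\Sph^1),\qquad \lambda\mapsto\chi_\lambda .
\]
For a closed subgroup $H\subset Z_G(D)$, the modules $R^{\tau_d}(H)$ form a local system on $D$, on which $\lambda$ acts as multiplication by $\chi_\lambda|_H$.

For $h\in Z_G(D)$, let $\cL_{h,d}$ be the line of functions of weight one on the fiber of $\tau_d$ over $h$. Thus the character of an element of $R^{\tau_d}(H)$ has a value in $\cL_{h,d}$ whenever $h\in H$. These lines form a flat line bundle $\cL_h$ on $D$, with holonomy $\lambda\mapsto\chi_\lambda(h)$. The group $N_{h,D}$ acts on $\cL_h$ by conjugation. After complexifying the extensions, the same definition applies to $h\in Z_G(D)_\CC$.

\begin{definition}
Put $\kappa_D(\lambda)=\chi_\lambda|_S$. The twisting $P$ is \emph{anisotropic} if $\kappa_D\ne0$ for every toral coset $D$ of dimension one.
\end{definition}

The homomorphism $\kappa_D$ is the component in $H^1(D;\Z)\otimes H^2(BS;\Z)$ of the class of $P$ in $H^3_S(D;\Z)$; see \cite[Proposition 3.3]{ACG}.

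\begin{lemma}\label{aniso}
If $P$ is anisotropic, then $\kappa_D$ is injective for every toral coset $D$. If $G$ is connected, then $P$ is anisotropic if and only if $\langle\kappa_T(\lambda),\lambda\rangle\neq0$ for every nonzero $\lambda\in\pi_1(T)$.
\end{lemma}

\begin{proof}
If $D'=g'S'$ is a toral coset contained in $D=gS$, then $\kappa_{D'}(\lambda)=\kappa_D(\lambda)|_{S'}$ for $\lambda\in\pi_1(D')$. If $\kappa_D$ is not injective, its kernel contains a primitive element of $\pi_1(D)=\Hom(\Sph^1,S)$. The corresponding circle $S'$ has $\kappa_{gS'}=0$. This proves the first statement. If $G$ is connected, then so is $Z_G(S)$, and hence every toral coset lies in a maximal torus. The second statement now follows from the same formula.
\end{proof}

For $P_n$ the form $\langle\kappa_T(\lambda),\lambda'\rangle$ is $n$ times the basic inner product \cite[Proposition 4.1]{ACG}. Hence $P_n$ is anisotropic exactly when $n\neq0$.

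\section{Cartan cosets, completions and cohomology}\label{sec:alg}

This section contains the group theory and algebra behind Theorem A.

\begin{definition}
A toral coset $D=gS$ is a \emph{Cartan coset} of a closed subgroup $H\subset G$ if $D\subset H$ and $Z_H(D)^0=S$.
\end{definition}

\begin{lemma}\label{cartan}
Let $H\subset G$ be a closed subgroup and $D\subset H$ a toral coset.
\begin{enumerate}
\item The Cartan cosets of $H$ containing an element $g\in H$ are the sets $gS$ with $S$ a maximal torus of $Z_H(g)$. In particular they are conjugate under $Z_H(g)$.
\item $H$ has finitely many conjugacy classes of Cartan cosets.
\item The identity component of $\{k\in H\mid kDk^{-1}=D\}$ centralizes $D$.
\item $D$ is not covered by the conjugates of finitely many toral cosets of smaller dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
A torus in a compact Lie group is maximal exactly when it is the identity component of its centralizer. Applied to $Z_H(g)$, this gives (1).

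A Cartan coset $gS$ is a generating component of a Cartan subgroup in the sense of \cite[\S1]{Se1}. Hence every element of $gH^0$ is conjugate to an element of $gS$ \cite[IV.4]{BtD}. By (1), all Cartan cosets in $gH^0$ are conjugate, which gives (2).

The group in (3) acts on the compact abelian Lie group generated by $D$, whose automorphism group is discrete. This gives (3).

For (4), embed $G$ in $U(m)$ and let $c\colon G\to\CC^m$ be the characteristic polynomial. This map is semialgebraic and invariant under conjugation. It is finite-to-one on every toral coset, because the elements of a toral coset can be diagonalized simultaneously. Thus $c(D)$ is a semialgebraic set of dimension $\dim D$, and it is not covered by finitely many semialgebraic sets of smaller dimension.
\end{proof}

Every maximal ideal of $R(G)\otimes\CC$ is given by evaluation at an element $h\in G_\CC$ such that the Zariski closure of $\langle h\rangle$ is the complexification of a topologically cyclic subgroup $A\subset G$ \cite[\S3]{FHT}. Fix such an $h$ and put $G'=Z_G(A)$. Restriction identifies the completions at $h$ of $R(G)\otimes\CC$ and $R(G')\otimes\CC$; we call this ring $\hR$. More generally, \cite[Proposition 3.10]{FHT} states that for every finite $G$-CW complex $V$ with a twisting $P$, restriction is an isomorphism
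\begin{equation}\label{FHTloc}
{}^PK_G^*(V)\otimes_{R(G)}\hR\longrightarrow{}^PK_{G'}^*(V^A)\otimes_{R(G')}\hR .
\end{equation}
A hat will denote the tensor product with $\hR$ over $R(G')$, or over $R(G)$ for objects attached to $G$. Since $\hR$ is flat, this operation applies to spectral sequences and commutes with compactly supported sheaf cohomology.

\begin{lemma}\label{localize}
Restriction $\hE(G,\Lambda X)\to\hE(G',(\Lambda X)^A)$ is an isomorphism from $E_2$ onwards.
\end{lemma}

\begin{proof}
The map $\varphi\colon(\Lambda X)^A/G'\to\Lambda X/G$ is a map of compact spaces. It has finite fibers, since the $A$-fixed set of a $G$-orbit is a finite union of $G'$-orbits. So it suffices to show that $\widehat\cR_G\to\varphi_*\widehat\cR_{G'}$ is an isomorphism. On the stalk at an orbit $V$, this is the map \eqref{FHTloc}.
\end{proof}

We write $\CC[[\fh]]$ for the ring of formal power series on a Lie algebra $\fh$. Part (2) of the next lemma is the case of a point in \cite[Theorem 3.9]{FHT}. We give the argument because we need the explicit map.

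\begin{lemma}\label{taylor}
Let $H$ be a closed subgroup with $A\subset H\subset G'$, and let $\tau\colon\widetilde H\to H$ be a central extension by $\Sph^1$. Let $\cL$ be the line of functions of weight one on the fiber of $\widetilde H_\CC$ over $h$.
\begin{enumerate}
\item The subgroup $AH^0$ acts trivially on $\cL$.
\item An $H$-invariant linear splitting $\sigma\colon\fh\to\widetilde\fh$ determines an isomorphism $\hR^\tau(H)\cong(\cL\otimes\CC[[\fh]])^H$, compatible with restriction to closed subgroups containing $A$.
\item If $S$ is a maximal torus of $H$, restriction gives $\hR^\tau(H)\cong\hR^\tau(AS)^{N_H(S)}$.
\item Suppose that $H=AH^0$, that $S$ is a central torus of $H$, and that $AS\subset K\subset H$ with $K$ closed and $K^0=S$. Then $\hR^\tau(H)\to\hR^\tau(K)$ is surjective and $\hR^\tau(K)\to\hR^\tau(AS)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ acts on $\cL$ through the commutator map $H\to\Hom(A,\Sph^1)$. This map is trivial on $H^0$ because its target is discrete. It is trivial on $A$ because a central extension of a topologically cyclic group is abelian. This proves (1).

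Taking characters identifies $R^\tau(H)\otimes\CC$ with $\Omega^H$, where $\Omega$ is the invertible $\CC[H_\CC]$-module of regular functions of weight one on $\widetilde H_\CC$. The module $\Omega^H$ is finitely generated over $R(H)\otimes\CC$, and $R(H)$ is finite over $R(G')$ \cite{Se1}. As $h$ is central in $G'_\CC$, the only semisimple class of $H_\CC$ lying over it is $\{h\}$. So $\hR^\tau(H)$ is the $\fm^H$-adic completion of $\Omega^H$, where $\fm\subset\CC[H_\CC]$ is the ideal of $h$.

By Hilbert's finiteness theorem, $\bigoplus_k(\fm^k)^H$ is a finitely generated algebra and $\bigoplus_k(\fm^k\Omega)^H$ is a finitely generated module over it. Hence the submodules $(\fm^k\Omega)^H$ define the $\fm^H$-adic topology on $\Omega^H$. It follows that
\[
\hR^\tau(H)=\varprojlim_k\,(\Omega/\fm^k\Omega)^H .
\]
Sending $\chi\in\Omega$ to the Taylor series in $\xi$ of $\chi(\tilde h\exp\sigma(\xi))$, with $\tilde h$ over $h$, now gives (2).

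In (3), $A^0$ is a central torus of $H$, so $A^0\subset S$ and $\hR^\tau(AS)=\cL\otimes\CC[[\fs]]$. The claim follows from (1), (2), Chevalley's restriction theorem for $H^0$ and the equality $H=H^0N_H(S)$.

In (4), $H$ acts trivially on $\cL$ and on $\fs$. Thus both $\hR^\tau(K)$ and $\hR^\tau(AS)$ equal $\cL\otimes\CC[[\fs]]$. An invariant projection $\fh\to\fs$ shows that $\CC[[\fh]]^H\to\CC[[\fs]]$ is surjective.
\end{proof}

\begin{lemma}\label{koszul}
Let $D=gS\subset G'$ be a toral coset of dimension $s$ such that $A^0\subset S$ and $\kappa_D$ is injective. Let $\cM$ be the local system $d\mapsto\hR^{\tau_d}(AS)$ on $D$.
\begin{enumerate}
\item $H^j(D;\cM)=0$ for $j\neq s$, and evaluation at $h$ gives an isomorphism $H^s(D;\cM)\cong H^s(D;\cL_h)$.
\item For every nonempty open $U\subset D$, the map $H_c^*(U;\cM)\to H^*(D;\cM)$ is surjective.
\item If $H^s(D;\cL_h)\neq0$, then $h$ has finite order, and in particular $h\in G$.
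\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_s$ be a basis of $\pi_1(D)$, and let $u_i$ be the differential of the character $\kappa_D(\lambda_i)$. The $u_i$ are linearly independent, so $\CC[[\fs]]=\CC[[u_1,\dots,u_s]]$. By Lemma \ref{taylor}, $H^*(D;\cM)$ is the cohomology of the Koszul complex of this ring on the elements
\[
\chi_{\lambda_i}(h)e^{u_i}-1,\qquad 1\le i\le s .
\]
If some $\chi_{\lambda_i}(h)\neq1$, one of these elements is a unit. Then $H^*(D;\cM)$ vanishes, and so does $H^*(D;\cL_h)$. Otherwise the elements form a regular sequence generating the maximal ideal. Then the cohomology is the residue field, in degree $s$. This proves (1).

By Poincar\'e duality, the map in (2) is, in degree $s$, the surjection $H_0(U;\cM)\to H_0(D;\cM)$. In the other degrees its target is zero.

For (3), choose $m\geq1$ with $h^m\in S_\CC$. If $\cL_h$ has trivial holonomy, then $h^m$ is annihilated by the image of $\kappa_D$, which has finite index in $\Hom(S,\Sph^1)$. So $h$ has finite order, and the elements of finite order in $A_\CC$ lie in $A$.
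\end{proof}

\section{Collapse of the spectral sequence for inertia spaces}

In this section we prove Theorem A. We keep the notation $h$, $A$, $G'$ of Section \ref{sec:alg} and put
\[
Y=(\Lambda X)^A=\{(x,g)\in X^A\times G'\mid gx=x\}.
\]
Let $Y_s$ and $Y_{\le s}$ be the sets of points $y$ for which $G'_y$ has rank exactly $s$ and at most $s$, respectively. By the slice theorem $Y_{\le s}$ is open in $Y$, so $Y_s$ is closed in $Y_{\le s}$.

For a toral coset $D=gS\subset G'$ define
\begin{gather*}
X_D=\{x\in X^A\mid D\text{ is a Cartan coset of }G'_x\},\\
N_D=\{k\in G'\mid kDk^{-1}=D\},\qquad C_D=AN_D^0 .
\end{gather*}
If $h\in G$, then $X_D=X_{h,D}$ and $N_D=N_{h,D}$. The subgroup $C_D$ is normal of finite index in $N_D$. It contains $AS$, and it centralizes $D$ by Lemma \ref{cartan}(3). If $x\in X_D$, then $A\subset Z_{G'_x}(D)$, and therefore $A^0\subset S$.

The group $G'$ has finitely many orbit types on $X$. By Lemma \ref{cartan}(2), the cosets $D$ with $X_D\neq\emptyset$ form finitely many $G'$-conjugacy classes. Let $\mathcal D_s$ be a set of representatives for those of dimension $s$. For an $N_D$-invariant open set $U\subset D$, put
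\[
Y(D,U)=G'\cdot(X_D\times U).
\]

\begin{lemma}\label{strata}
The stratum $Y_s$ is the disjoint union of the open and closed subsets $Y(D,D)$ with $D\in\mathcal D_s$. For each such $D$, the set $Y(D,U)$ is open in $Y_s$ and contains $X_D\times U$ as a closed subset, and
\[
(X_D\times U)/N_D\longrightarrow Y(D,U)/G'
\]
is a homeomorphism.
\end{lemma}

\begin{proof}
The isotropy group of $y=(x,g)$ is $Z_{G'_x}(g)$. If $g\in D\subset G'_x$ and $\dim D=s$, then by Lemma \ref{cartan}(1) this group has rank $s$ exactly when $x\in X_D$. Thus $X_D\times D=Y_s\cap(X^D\times D)$, which is closed in $Y_s$. Consequently
\[
\coprod_{D\in\mathcal D_s}(X_D\times D)/N_D\longrightarrow Y_s/G'
\]
is a closed map. All the assertions follow once we show that it is bijective.

It is surjective by Lemma \ref{cartan}(1). Suppose that $ky=y'$, with $k\in G'$, $y\in X_D\times D$ and $y'=(x',g')\in X_{D'}\times D'$. Then $kDk^{-1}$ and $D'$ are Cartan cosets of $G'_{x'}$ containing $g'$. After multiplying $k$ on the left by an element of $G'_{y'}$, we may assume that they are equal. Then $D=D'$ and $k\in N_D$, which proves injectivity.
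\end{proof}

\begin{proposition}\label{onestratum}
Let $D\in\mathcal D_s$ and let $U\subset D$ be open and $N_D$-invariant.
\begin{enumerate}
\item There is an isomorphism, compatible with extension by zero in $U$,
\[
\hE_2^*(G',Y(D,U))\cong\big[H_c^*(X_D/N_D^0;\CC)\otimes H_c^*(U;\cM)\big]^{\pi_0(N_D)} .
\]
\item If $U$ is the interior of a finite disjoint union of closed balls, then $\hE(G',Y(D,U))$ collapses.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N=N_D$, $C=C_D$ and $\Gamma=N/C$. Let $y=(x,g)\in X_D\times U$. The group $C_y$ contains $AS$ and lies in $Z_{G'_x}(D)$, so $C_y^0=S$. The extension at $y$ is restricted from the extension $\tau_g$ of $Z_G(g)\supset C$. By Lemma \ref{taylor}(4), restriction gives maps
\begin{equation}\label{onto}
\hR^{\tau_g}(C)\twoheadrightarrow\hR^{\tau_g}(C_y)\xrightarrow{\ \cong\ }\hR^{\tau_g}(AS)=\cM_g .
\end{equation}
Pull back the local system $g\mapsto\hR^{\tau_g}(C)$ to $(X_D\times U)/C=X_D/N^0\times U$. By \eqref{onto}, it maps onto $\widehat\cR_C$ and onto the pullback of $\cM$ with the same kernel. These two sheaves are therefore $\Gamma$-equivariantly isomorphic. The K\"unneth formula over $\CC$ gives
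\begin{equation}\label{kunneth}
\hE_2^*(C,X_D\times U)\cong H_c^*(X_D/N^0;\CC)\otimes H_c^*(U;\cM).
\end{equation}

By Lemma \ref{strata}, the map $\varpi\colon(X_D\times U)/C\to Y(D,U)/G'$ is the quotient by the finite group $\Gamma$. Restriction gives a sheaf map $\widehat\cR_{G'}\to(\varpi_*\widehat\cR_C)^\Gamma$, whose stalk at $y$ is
\[
\hR^{\tau_g}(G'_y)\longrightarrow\hR^{\tau_g}(C_y)^{N_y}=\hR^{\tau_g}(AS)^{N_y}.
\]
Here $S$ is a maximal torus of $G'_y$, and $N_y$ is its normalizer in $G'_y$. So this map is an isomorphism by Lemma \ref{taylor}(3). Over $\CC$, taking $\Gamma$-invariants commutes with cohomology. Hence restriction is an isomorphism of spectral sequences
\begin{equation}\label{invariants}
\hE(G',Y(D,U))\cong\hE(C,X_D\times U)^\Gamma .
\end{equation}
Together with \eqref{kunneth}, this proves (1).

For (2), it suffices by \eqref{invariants} to show that $\hE(C,X_D\times U_0)$ collapses when $U_0$ is the interior of one closed ball. Let $g\in U_0$. Then ${}^PK_C^0(\overline U_0)=R^{\tau_g}(C)$, and we pull each class $\ell$ in this group back along $\pi$. By (S3) and the rational collapse of the Atiyah--Hirzebruch spectral sequence, the product of $\ell$ with any class in $H_c^*(X_D/N^0\times U_0;\Q)$ is a permanent cycle. By \eqref{onto} and the K\"unneth formula, these products span the $E_2$-term over $\hR$. Since the differentials are $\hR$-linear, they all vanish.
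\end{proof}

We can now assemble the strata.

\begin{theorem}\label{local}
If $P$ is anisotropic, then $\hE(G',Y)$ collapses, and as a vector space
\[
\hE_2^p(G',Y)\cong\bigoplus_{s\geq0}\ \bigoplus_{D\in\mathcal D_s}\big[H_c^{p-s}(X_D/N_D^0;\CC)\otimes H^s(D;\cL_h)\big]^{\pi_0(N_D)} .
\]
\end{theorem}

\begin{proof}
Fix $s$, and let $B_s\subset G'$ be the union of all $G'$-conjugates of the cosets in $\mathcal D_0\cup\dots\cup\mathcal D_{s-1}$. This set is compact and invariant, and it contains $\pi(Y_{\le s-1})$ by Lemma \ref{strata}.

By Lemma \ref{cartan}(4), each $D\in\mathcal D_s$ has a point outside $B_s$. The group $N_D$ acts on $D$ through a finite group. Let $U_D$ be the union of the $N_D$-translates of a small open ball about this point, for an invariant metric. If the ball is small enough, then $U_D$ misses $B_s$ and satisfies the hypothesis of Proposition \ref{onestratum}(2). (For $s=0$ this means $U_D=D$.) Put
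\[
O_s=\coprod_{D\in\mathcal D_s}Y(D,U_D).
\]
The set $O_s$ is open in $Y_s$. It lies in $Y_{\le s}\setminus\pi^{-1}(B_s)$, which is open in $Y$ and contained in $Y_s$. Therefore $O_s$ is open in $Y$, and extension by zero from $O_s$ to $Y_s$ factors as
\[
\hE_2^*(G',O_s)\longrightarrow\hE_2^*(G',Y_{\le s})\longrightarrow\hE_2^*(G',Y_s).
\]
By Lemma \ref{aniso}, Lemma \ref{koszul}(2) and Proposition \ref{onestratum}(1), this composite is surjective. So the long exact sequence of (S2) breaks into short exact sequences
\begin{equation}\label{ses}
0\to\hE_2^p(G',Y_{\le s-1})\to\hE_2^p(G',Y_{\le s})\to\hE_2^p(G',Y_s)\to0 .
\end{equation}
Moreover, the middle term is the sum of the images of $\hE_2^p(G',Y_{\le s-1})$ and $\hE_2^p(G',O_s)$.

By induction on $s$, it follows that $\hE_2^*(G',Y)$ is the sum of the images of the groups $\hE_2^*(G',O_s)$. These consist of permanent cycles by Proposition \ref{onestratum}(2), so $\hE(G',Y)$ collapses. The formula follows from \eqref{ses}, Proposition \ref{onestratum}(1) with $U=D$, and Lemma \ref{koszul}(1).
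\end{proof}

Next we show that the hypothesis on the twisting cannot be weakened.

\begin{proposition}\label{converse}
If $P$ is not anisotropic, there is a finite $G$-CW complex $X$ for which $E(G,\Lambda X)\otimes\Q$ does not collapse.
\end{proposition}

\begin{proof}
Let $D=gS$ be a toral coset with $S\cong\Sph^1$ and $\kappa_D=0$. The monodromy $\kappa_{gS}$ does not change when $g$ moves along a path in $Z_G(S)$. Every component of a compact Lie group contains an element of finite order, so we may assume that $g$ has finite order. Then $B=\langle g\rangle S$ can be written as $S\times\Z/m$, with $D=S\times\{c\}$ for some $c$.

Let $B$ act on $\Sph^4=\CC^2\cup\{\infty\}$ by scalars through the projection to $S$, and put $X=G\times_B\Sph^4$. Let
\[
V=\{(z,d)\in\Sph^4\times D\mid dz=z\}.
\]
Then $G\times_BV$ is open and closed in $\Lambda X$. Suppose that $E(G,\Lambda X)\otimes\Q$ collapses. By (S1), so does $E(B,V)\otimes\Q$.

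We have $V/B=V/S$, and $B_y=S_y\times\Z/m$ for every $y\in V$. Induction from $S_y$ to $B_y$ therefore defines a sheaf map $\cR_S\to\cR_B$. The extensions involved are abelian, because $B$ is topologically cyclic. So induction followed by restriction is multiplication by $m$. Thus $E_2^*(B,V)\to E_2^*(S,V)$ is rationally surjective, and $E(S,V)\otimes\Q$ collapses.

The $S$-equivariant twisting of $D$ is trivial, since its class in $H_S^3(D;\Z)=H^1(D;\Z)\otimes H^2(BS;\Z)$ is $\kappa_D$. Also, $\Sph^4$ is an $S$-equivariant retract of $V$. Hence the untwisted spectral sequence $E(S,\Sph^4)\otimes\Q$ collapses. Now $\Sph^4/S\cong\Sph^3$, and the constant sheaf $\Z$ is a direct summand of the untwisted sheaf $\cR_S$. So $E_2^3(S,\Sph^4)\otimes\Q\neq0$. This is a contradiction, because $K^1_S(\Sph^4)=0$ by the Thom isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{converse} shows that (2) implies (1). Suppose that $P$ is anisotropic. By Lemma \ref{localize} and Theorem \ref{local}, the spectral sequence $E(G,\Lambda X)\otimes\CC$ collapses after tensoring with the completion of $R(G)\otimes\CC$ at any maximal ideal. This ring is Noetherian, so each completion is faithfully flat over the corresponding localization. The image of every differential is therefore zero, which proves (2).

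The cells of $X$ give a finite filtration of $\Lambda X$ by closed subspaces whose differences have the form $(G\times_HH)\times\R^k$. Each $H$ is a finite $H$-CW complex under conjugation. It follows that $E_2^*(G,\Lambda X)\otimes\CC$ is a finitely generated $R(G)\otimes\CC$-module, and so its support is a closed subvariety. By Theorem \ref{local} and Lemma \ref{koszul}(3), this support consists of classes of elements of finite order. It is thus countable, and hence finite. So $E_2^*(G,\Lambda X)\otimes\CC$ is finite dimensional and is the direct sum of its completions at finitely many conjugacy classes of $G$. Summing the formula of Theorem \ref{local} over these classes gives \eqref{formula}.
\end{proof}

\section{Integral K-theory for actions with maximal rank isotropy}

In this section we prove Theorem B. Throughout, $G$ is connected.

Let $Y$ be a $G$-space as in Section \ref{sec:ss}, with any twisting. For $y\in Y^T$, let $\Pi_y$ be the set of characters of weight one of the extension $\tau_y$ of $T$. This is a $\Pi$-torsor, and $R^{\tau_y}(T)=\Z[\Pi_y]$. The sets $\Pi_y$ are the fibers of a $W$-equivariant covering
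\[
\rho\colon\Wt(Y)\to Y^T .
\]
The following form of \cite[Theorem A]{ACG} needs no fixed point.

\begin{proposition}\label{weights}
Suppose that every isotropy group of $Y$ is connected and of maximal rank, so that $Y/G=Y^T/W$. Let $\bar\rho\colon\Wt(Y)/W\to Y/G$ be induced by $\rho$. Then restriction to $T$ gives isomorphisms
\[
\cR_G\cong\bar\rho_!\Z,\qquad E_2^p(G,Y)\cong H_c^p(\Wt(Y)/W;\Z),
\]
and an isomorphism of spectral sequences $E(G,Y)\otimes\Q\cong(E(T,Y^T)\otimes\Q)^W$.
\end{proposition}

\begin{proof}
On $Y^T$ we have $\cR_T=\rho_!\Z$. If $\varpi\colon Y^T\to Y^T/W$ is the quotient map, restriction gives a sheaf map
\[
\cR_G\to(\varpi_*\rho_!\Z)^W=\bar\rho_!\Z .
\]
Its stalk at $y\in Y^T$ is $R^{\tau_y}(G_y)\to\Z[\Pi_y]^{W_y}$. This is an isomorphism, because the extension of $G_y$ is a compact connected group with Weyl group $W_y$. The fibers of $\bar\rho$ are discrete, so $H_c^*(Y/G;\bar\rho_!\Z)=H_c^*(\Wt(Y)/W;\Z)$. The last statement holds because $W$-invariants commute with cohomology over $\Q$.
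\end{proof}

For the rest of the section we assume the hypotheses of Theorem B. We use Borel's theorem that in a compact connected Lie group with torsion-free fundamental group, the centralizer of every element is connected \cite{Bo}. It shows that Proposition \ref{weights} applies both to $G$ and to $\Lambda X$.

\begin{lemma}\label{cover}
There is a $W$-equivariant homeomorphism $\Wt(G)\cong F\times\ft$ under which $\rho(f,v)=f\exp v$.
\end{lemma}

\begin{proof}
Since $H^3(BG;\Z)=0$, the extension of $G$ at the point $1\in G$ splits. A splitting gives a $W$-fixed point of $\Wt(G)$ over $1$. Lifting $\exp\colon\ft\to T$ through this point gives a $W$-equivariant identification
\[
\Wt(G)=(\ft\times\Pi)\big/\{(\lambda,-\kappa(\lambda))\mid\lambda\in\pi_1(T)\},\qquad\rho[\xi,\mu]=\exp\xi .
\]
Here $\Pi$ is written additively and $\pi_1(T)$ is the kernel of $\exp$. The map $\kappa$ is $W$-equivariant, and the required homeomorphism is
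\[
[\xi,\mu]\mapsto\big(\exp(-\kappa^{-1}\mu),\ \xi+\kappa^{-1}\mu\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $M=(X^T\times F\times\ft)/W$. We have $(\Lambda X)^T=X^T\times T$ and $\Wt(\Lambda X)=X^T\times\Wt(G)$. By Proposition \ref{weights} and Lemma \ref{cover},
\begin{equation}\label{E2M}
E_2^p(G,\Lambda X)\cong H_c^p(M;\Z).
\end{equation}
We will realize this isomorphism by maps of spectral sequences.

Let $f\in F$ and $Z_f=Z_G(f)$. The point $(f,0)\in\Wt(G)$ is a weight of the connected group $\widetilde Z_f$, and it is fixed by the Weyl group $W_f$ of that group. It is therefore the weight of a one-dimensional representation, which defines a class $\ell_f\in R^{\tau_f}(Z_f)$.

Choose an invariant inner product on $\fg$ and a small $\epsilon>0$, and let $\ft_\epsilon\subset\ft$ be the open ball of radius $\epsilon$. The conjugates of the elements $f\exp v$, with $v\in\mathrm{Lie}(Z_f)$ and $|v|<\epsilon$, form a tubular neighborhood $O_f$ of the conjugacy class of $f$. The intersection $O_f\cap T$ is the disjoint union of the sets $f'\exp\ft_\epsilon$ with $f'\in Wf$. The closure $\overline O_f$ deformation retracts equivariantly onto the conjugacy class, so we may regard $\ell_f$ as an element of ${}^PK_G^0(\overline O_f)$. By continuity and equivariance, its restriction to $T$ at the point $f'\exp v$ is the single weight $(f',v)\in\Wt(G)$.

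Let $V_f=\pi^{-1}(O_f)$, an open subset of $\Lambda X$. The map $\bar\rho$ sends the open subset
\[
M_f=(X^T\times Wf\times\ft_\epsilon)/W\subset M
\]
homeomorphically onto $V_f/G$. Consider the composite
\[
K_c^*(M_f)=K_c^*(V_f/G)\xrightarrow{\ \cdot\,\pi^*\ell_f\ }{}^QK_{G,c}^*(V_f)\longrightarrow{}^QK_G^*(\Lambda X).
\]
By (S3) and (S2), it comes from a map of spectral sequences. By our description of the weights of $\ell_f$, the underlying sheaf map is $\bar\rho_!j_!\Z\to\bar\rho_!\Z$, where $j\colon M_f\to M$ is the inclusion. So under \eqref{E2M}, the map of $E_2$-terms is extension by zero from $M_f$ to $M$.

Now sum over representatives $f$ of the $W$-orbits in $F$. The sets $M_f$ are disjoint, and their union is $M_\epsilon=(X^T\times F\times\ft_\epsilon)/W$. We obtain maps
\[
K_c^*(M)\longleftarrow K_c^*(M_\epsilon)\longrightarrow{}^QK_G^*(\Lambda X).
\]
Both come from maps of spectral sequences, and both induce $H_c^*(M_\epsilon;\Z)\to H_c^*(M;\Z)$ on $E_2$-terms. The complement $M\setminus M_\epsilon$ is the product of a compact space with $[\epsilon,\infty)$, so its cohomology with compact supports vanishes. Hence both maps are isomorphisms from $E_2$ onwards, and on the groups to which the spectral sequences converge. This proves the first two assertions.

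Next consider the projection $M\to(X^T\times F)/W$. Its fiber over the class of $(x,f)$ is $\ft/W_{(x,f)}$. The stabilizer $W_{(x,f)}$ is the Weyl group of the connected group $Z_{G_x}(f)$, so it is generated by reflections. If it is nontrivial, the fiber is a closed chamber $\R^a\times[0,\infty)^b$ with $b\geq1$, and its cohomology with compact supports vanishes. Over the free part, the projection is a vector bundle of rank $r$ with orientation sheaf $\Z^{sgn}$. The Leray spectral sequence with compact supports and \eqref{E2M} now give the stated formula for $E_2^{p+r,q}$.

Finally, Proposition \ref{weights} gives an $R(G)$-linear isomorphism
\[
{}^QK_G^*(\Lambda X)\otimes\Q\cong\big({}^QK_T^*(X^T\times T)\otimes\Q\big)^W .
\]
The term $E_2^p(T,T)=H_c^p(\Wt(G);\Z)$ vanishes for $p\ne r$. For $p=r$ it is
\[
\Z[\Pi/\kappa(\pi_1(T))]^{sgn}=(R(T)/J)^{sgn}.
\]
Thus ${}^PK_T^*(T)$ is this module, placed in degree $r$; in particular it is free abelian. By induction on the cells of the finite complex $X^T$, the external product
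\[
K^*(X^T)\otimes{}^PK_T^*(T)\longrightarrow{}^QK_T^*(X^T\times T)
\]
is an isomorphism. It is $R(T)$-linear and $W$-equivariant. Applying the Chern character to $K^*(X^T)$ gives the last assertion.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem B, the integral spectral sequence collapses after localization at any prime $l$ with $2l-1>\dim X^T$, whether or not $l$ divides $|W|$.
\end{corollary}

\begin{proof}
The $E_2$-term lies in the columns $r\le p\le r+\dim X^T$. By the Adams splitting of $l$-local K-theory, a nonzero differential in the $l$-local Atiyah--Hirzebruch spectral sequence has length at least $2l-1$.
\end{proof}

\begin{remark}
The integral spectral sequence does not collapse in general. If $G$ acts trivially on $X$ and $F$ contains a free $W$-orbit, then $X\times\ft$ is open and closed in $M$. So every Atiyah--Hirzebruch differential of $X$ occurs in $E(G,\Lambda X)$.
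\end{remark}

\section{Calculations}

In the first three examples $P=P_n$ with $n\ge1$, and we write $Q_n$ for $Q$.

\subsection{Arbitrary actions of $SU(2)$}
Let $G=SU(2)$ and let $X$ be any finite $G$-CW complex. We list the pairs $(h,D)$ in \eqref{formula}.

If $\dim D=1$, we may take $D=T$ and $h\in T$. Then $X_{h,T}=X^T$, and $\cL_h$ has trivial holonomy exactly when $h^{2n}=1$. There are $n-1$ classes of such pairs with $h\neq\pm1$, and these have $N_{h,T}=T$. For $h=\pm1$ we have $\pi_0(N_{h,T})=W$, which acts on $H^1(T;\cL_h)$ by the sign character.

If $D=\{g\}$, then $h$ and $g$ lie in a common maximal torus, and $N_{h,D}$ is connected. There are four pairs with $h,g\in\{\pm1\}$. Any other pair that contributes is conjugate to one generating the cyclic subgroup $\mu_m\subset T$ of some order $m\geq3$. In that case $N_{h,D}=T$ and $X_{h,D}=X^{\mu_m}\setminus X^T$. The number of conjugacy classes of such pairs is
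\[
c_m=\frac{m^2}{2}\prod_{l\mid m,\ l\text{ prime}}(1-l^{-2}).
\]

Let $X_{\mathrm{fin}}\subset X$ be the set of points with finite isotropy, and let $H^*(X^T)_-$ be the part of $H^*(X^T)$ on which $W$ acts by the sign character.

\begin{corollary}
With rational coefficients in cohomology, there is an isomorphism of $\Z/2$-graded vector spaces
\begin{align*}
{}^{Q_n}K^*_{SU(2)}(\Lambda X)\otimes\Q\cong{}&H^{*-1}(X^T)^{\oplus(n-1)}\oplus H^{*-1}(X^T)_-^{\oplus2}\\
&\oplus H_c^*(X_{\mathrm{fin}}/G)\oplus H_c^*(X_{\mathrm{fin}}^{\{\pm1\}}/G)^{\oplus3}\\
&\oplus\bigoplus_{m\ge3}H_c^*\big((X^{\mu_m}\setminus X^T)/T\big)^{\oplus c_m}.
\end{align*}
\end{corollary}

Under (M) only the first line survives. For $X=SU(2)$ it has dimension $n+1$ in even degree and $n-1$ in odd degree, as in \cite[\S5.4]{ACG}.

\subsection{The adjoint sphere}
Let $G$ be simple and simply connected, and let $X=\Sph^{\fg}$ be the one-point compactification of $\fg$. This action satisfies (M) \cite[\S5.2]{ACG}, and $X^T=\Sph^{\ft}$. Splitting off the point at infinity, Theorem B gives
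\[
{}^{Q_n}K_G^*(\Lambda\Sph^{\fg})\cong\bigoplus_{[f]\in F/W}\Big(K_c^*(\ft/W_f)\oplus K_c^*(\ft_\CC/W_f)\Big).
\]
The first summand is $\Z$ in degree $r$ if $W_f$ is trivial, and is zero otherwise. By Chevalley's theorem on reflection groups, $\ft_\CC/W_f\cong\CC^r$. Hence ${}^{Q_n}K_G^*(\Lambda\Sph^{\fg})$ is free abelian. It has one generator of degree $r$ for each free $W$-orbit in $F$, and one further generator of even degree for each $W$-orbit in $F$.

\subsection{The commuting variety of $\mathfrak{su}(2)$}
Let $G=SU(2)$, and let $X$ be the one-point compactification of the space of commuting $m$-tuples in $\fg$, with $m\geq2$. This action also satisfies (M) \cite[\S5.3]{ACG}. Here $X^T$ is the one-point compactification of $\R^m$, on which $W$ acts by $-1$. The group $F=\mu_{2n}$ consists of $n-1$ free orbits and two fixed points. Theorem B gives
\[
{}^{Q_n}K_G^*(\Lambda X)\cong K_c^*(\R)^{\oplus(n-1)}\oplus K_c^*(\R^{m+1})^{\oplus(n-1)}\oplus K_c^*(\R^{m+1}/{\pm1})^{\oplus2}.
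\]
The one-point compactification of $\R^{m+1}/{\pm1}$ is the suspension of $\R P^m$. So ${}^{Q_n}K_G^0(\Lambda X)$ is free abelian, while the torsion subgroup of ${}^{Q_n}K_G^1(\Lambda X)$ is
\[
\Z/2^{\lfloor m/2\rfloor}\oplus\Z/2^{\lfloor m/2\rfloor}.
\]

\subsection{A nontrivial module extension}
The isomorphism in Theorem A is only one of vector spaces. We show that, without (M), the K-theory need not be isomorphic to the $E_2$-term as an $R(G)\otimes\Q$-module.

Let $G=\Sph^1$ and $R=R(G)=\Z[z^{\pm1}]$, and let $P$ have monodromy $z^n$ with $n\neq0$. Let $G$ act by scalars on $X=\CC^2\cup\{\infty\}$. The retract $\{\infty\}\times G$ of $\Lambda X$ splits off, and its complement is
\[
V=(\CC^2\times\{1\})\cup(\{0\}\times G).
\]
The complement of the closed subset $\CC^2\times\{1\}$ in $V$ is an open interval. In the associated exact sequences, the boundary map is restriction to the origin followed by multiplication by $z^n-1$, up to a unit. The image of restriction to the origin is $(z-1)^2R$ in K-theory and $(z-1)R$ on the $E_2$-term. Hence
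\begin{gather*}
{}^QK^1_{G,c}(V)\cong R/\big((z-1)^2(z^n-1)\big),\\
E_2^1(G,V)\cong R/\big((z-1)(z^n-1)\big),\qquad E_2^3(G,V)\cong R/(z-1),
\end{gather*}
and the other columns vanish. Thus $(z-1)(z^n-1)$ annihilates the $E_2$-term for $\Lambda X$, but it does not annihilate ${}^QK_G^1(\Lambda X)\otimes\Q$.

\end{document}
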